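\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\TR}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Constantly curved 2-spheres of critical and supercritical degree]
{Constantly curved holomorphic $2$-spheres of critical and supercritical degree in complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delisle, Hussin and Zakrzewski conjectured that a holomorphic $2$-sphere of constant curvature in $G(k,n)$ has degree at most $k(n-k)$, and checked this among circle-invariant spheres for $n\leq 5$. We show that the bound breaks down at the very next value of $n$: the Grassmannian $G(3,6)$ contains constantly curved spheres of every degree up to $10$, and $G(3,7)$ contains one of degree $14$. At the critical degree, we deform the Veronese sphere of $G(k,2k+1)$ in a $(2k-2)$-dimensional family of constantly curved spheres. For $k=2$ this gives a $2$-dimensional family of constantly curved sextics in the exceptional transversal family of the Fano $3$-fold $\mathcal V_5$, which answers a question of Chi, Xie and Xu. We also prove a polynomial bound for the degree of circle-invariant spheres.
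\end{abstract}

\maketitle

{\footnotesize
{\bf MSC(2020): Primary 53C42, 53C55; Secondary 14M15, 14J45}

{\bf Keywords.} holomorphic curves, constant curvature, isotropic subspaces, triality, quintic del Pezzo 3-fold
}

\section{Introduction}
This paper concerns two questions on holomorphic $2$-spheres of constant curvature in the complex Grassmannian $G(k,n)$: how large their degree can be, and how many of them there are at the degree $k(n-k)$.

In complex projective space both questions are settled by Calabi's rigidity theorem \cite{Calabi1953}, which leaves only the Veronese curves. Rigidity is lost in $G(2,4)$, where the constantly curved spheres were determined by Chi--Zheng \cite{CZ} and Li--Yu \cite{LY}; their degree is at most $4$. Every $G(k,n)$ contains a constantly curved sphere of degree $k(n-k)$, formed by the osculating spaces of a Veronese curve. We call this degree \emph{critical}.

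In their work on Grassmannian $\sigma$-models, Delisle, Hussin and Zakrzewski \cite[Conjectures 1 and 2]{DHZ} proposed that the critical degree is the largest possible and that all smaller degrees occur. They confirmed both statements for $n\leq5$ among curves with monomial entries, which we call \emph{circle-invariant}. For further work on the bound, see \cite{JP,He}. Our first result is that it fails as soon as $n=6$, even among circle-invariant curves.

\begin{theorem}\label{main1}
The Grassmannian $G(3,6)$, whose critical degree is $9$, contains a circle-invariant holomorphic $2$-sphere of constant curvature and degree $10$. Every smaller positive degree occurs there as well. The Grassmannian $G(3,7)$, whose critical degree is $12$, contains a holomorphic $2$-sphere of constant curvature and degree $14$.
\end{theorem}

The critical degree $6$ in $G(2,5)$ was studied by Chi, Xie and Xu \cite{CXX24} by means of the Fano $3$-fold $\mathcal V_5$. They divided the sextic curves of $\mathcal V_5$ into the \emph{generally ramified} and the \emph{exceptional transversal} families, and proved that the constantly curved spheres arising from the first have a moduli space of dimension $2$. Whether the second family contributes any was left open, and they suggested that it contributes at most finitely many $1$-parameter families. This question led them to classify the sextics with rational Galois covers \cite{CXX25}. We show that the second family contributes at least as many parameters as the first, through curves whose Galois covers are not rational.

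\begin{theorem}\label{main2}
For $k\geq2$, the Veronese sphere of $G(k,2k+1)$ deforms through constantly curved holomorphic $2$-spheres of degree $k(k+1)$ that depend on $2k-2$ real parameters up to congruence. For $k=2$, the generic member of this $2$-dimensional family is $GL_5$-equivalent to a sextic in the exceptional transversal family of $\mathcal V_5$, and its Galois cover has positive genus.
\end{theorem}

Both theorems come from subspaces that are isotropic for a quadratic form compatible with the Hermitian metric. The Pl\"ucker coordinates of an isotropic $3$-plane in $\mathbb C^6$ are equal in modulus in pairs, and this lets us reduce degree $10$ to one equation in one real unknown. The other examples use two classical identifications \cite{Chevalley}. The isotropic $k$-planes in $\mathbb C^{2k+1}$ form one family of isotropic $(k+1)$-planes in $\mathbb C^{2k+2}$, and for $k=3$ this variety is a $6$-dimensional quadric by triality. Its metric therefore has isometries that do not extend to the Grassmannian, and these move the Veronese sphere to noncongruent ones. Holomorphic curves of isotropic subspaces go back to Calabi's work on minimal spheres \cite{Calabi1967}.

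We do not determine the true maximal degree, nor do we complete the classification in $G(2,5)$ or treat its degrees $7$ to $9$. The Pl\"ucker embedding gives $d\leq\binom nk-1$ in general. For circle-invariant spheres we prove $d\leq k^2(n-k)^2$, which raises the question whether a polynomial bound holds without symmetry.

Section 2 collects the background, and Section 3 proves the two lemmas on isotropic subspaces behind the constructions. Theorem \ref{main1} is proved in Sections 4 and 5, and Theorem \ref{main2} in Sections 6 and 7. Section 8 contains the upper bound.

\section{Preliminaries}

\subsection{Holomorphic $2$-spheres in $G(k,n)$}~

We give $G(k,n)$ the metric induced through the Pl\"ucker embedding by the Fubini--Study metric of holomorphic sectional curvature $4$. Let $z$ be the affine coordinate of $\mathbb P^1$, and put
$$t\triangleq|z|^2.$$
Suppose that a holomorphic curve $E:\mathbb P^1\to G(k,n)$ has a polynomial Pl\"ucker vector $p(z)$ with
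\begin{equation}\label{criterion}
|p(z)|^2=C\,t^j(1+t)^d,\qquad C>0,\quad j\geq0,\quad d\geq 1.
\end{equation}
Then the coefficients of $p(z)/z^j$ are mutually orthogonal, with squared norms $C\binom di$. Thus $E$ is an embedded sphere of degree $d$ and constant curvature $4/d$. Conversely, by \cite{Calabi1953}, every constantly curved holomorphic sphere satisfies \eqref{criterion} in a suitable coordinate.

Two curves are \emph{congruent} if they differ by a unitary map and a M\"obius reparametrization. A curve is \emph{circle-invariant} if, in some orthonormal basis,
\begin{equation}\label{circle}
E(z)=\Diag(z^{w_1},\ldots,z^{w_n})\,E(1),\qquad w_i\in\mathbb Z.
\end{equation}

The differential of $E$ is the linear map $E'(z):E(z)\to\mathbb C^n/E(z)$ obtained by differentiating local sections of $E$. A linear automorphism preserving every $E(z)$ also preserves every $\ker E'(z)$.

\subsection{Real structures}~

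A symmetric bilinear form $(\cdot,\cdot)$ on a Hermitian space is \emph{compatible} if its matrix in an orthonormal basis is unitary. Equivalently, $(x,y)=\langle x,\bar y\rangle$ for an antiunitary involution $y\mapsto\bar y$. The fixed vectors of this involution are called \emph{real}. For a real vector $v$, the bilinear and Hermitian orthogonal complements agree, and we write $v^\perp$ for both. A subspace is \emph{isotropic} if the bilinear form vanishes on it.

\subsection{Binary forms and the Veronese sphere}\label{forms}~

Regard the space $V_{2k}$ of binary forms of degree $2k$ as the polynomials in $x$ of degree at most $2k$. It carries the $SU(2)$-invariant Hermitian product and the compatible $SL_2$-invariant symmetric form
\begin{equation}\label{apolar}
\langle x^i,x^j\rangle=\delta_{ij}\binom{2k}{i}^{-1},\qquad
(x^i,x^j)=(-1)^i\delta_{i+j,2k}\binom{2k}{i}^{-1}.
\end{equation}
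The Veronese curve $\nu(z)\triangleq(x-z)^{2k}$ satisfies $|\nu(z)|^2=(1+t)^{2k}$ and
\begin{equation}\label{evaluation}
(f,\nu(z))=f(z),\qquad f\in V_{2k}.
\end{equation}
Its $j$-dimensional osculating space $O_j(z)$ consists of the multiples of $(x-z)^{2k+1-j}$, and
\begin{equation}\label{osc}
\ker O_j'(z)=O_{j-1}(z),\qquad 1\leq j\leq 2k.
\end{equation}
The curve $O_k$ is the \emph{Veronese sphere} of $G(k,2k+1)$. It is $SU(2)$-equivariant and satisfies \eqref{criterion} with $d=k(k+1)$; see \cite{BJRW}.

\subsection{The Fano $3$-fold $\mathcal V_5$}\label{fano}~

The Veronese sphere of $G(2,5)\subset\mathbb P^9$ spans a $\mathbb P^6$ that meets $G(2,5)$ transversally. The intersection is the Fano $3$-fold $\mathcal V_5$, and every transversal intersection of $G(2,5)$ with a $\mathbb P^6$ is $GL_5$-equivalent to it \cite[Section 3]{CXX24}. The group $PSL_2$ acts on $\mathcal V_5$ with three orbits, of dimensions $3$, $2$ and $1$ \cite{MU}. Exactly three lines of $\mathcal V_5$ pass through a point of the open orbit, and exactly one passes through a point of the $1$-dimensional orbit \cite{FN}.

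A curve $E$ in $G(2,5)$ is \emph{ramified} at $z$ if its tangent line there lies in $G(2,5)$. This is equivalent to $\ker E'(z)\neq0$.

\begin{definition}\cite{CXX24,CXX25}
A rational normal sextic in $\mathcal V_5$ is {\bf generally ramified} if it is ramified at some point of the $1$-dimensional orbit. The remaining ones form the {\bf exceptional transversal family}.
\end{definition}

By \cite[Section 5]{CXX24}, a sextic $F$ in the exceptional transversal family meets the open orbit $PSL_2\cdot o\cong PSL_2/S_4$ and has a \emph{Galois cover}. This is a compact connected Riemann surface $M$, with a branched Galois covering $\varphi:M\to\mathbb P^1$ and a holomorphic map $g:M\to\mathbb P^3\supset PSL_2$, such that
\begin{equation}\label{galois}
g(m)\cdot o=F(\varphi(m))\quad\text{for all but finitely many }m\in M.
\end{equation}

\section{The Idea behind the Constructions}

Isotropy will be used in two ways. In the first, a single point of the curve is isotropic and the rest of the curve is swept out by \eqref{circle}. The monomial form of such curves is the one used in \cite{DHZ}.

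\begin{lemma}\label{orthogonal}
Let $Z$ be a complex $3\times3$ matrix with $ZZ^T=\lambda I$, where $\lambda>0$. Let $a_i,b_j$ be nonnegative integers, and put $A=\sum a_i$ and $B=\sum b_j$. The row space of the $3\times6$ matrix
\begin{equation}\label{3by6}
\Big(\ \sqrt\lambda\,\Diag(z^{a_1},z^{a_2},z^{a_3})\ \Big|\ Z\,\Diag(z^{b_1},z^{b_2},z^{b_3})\ \Big)
\end{equation}
is a circle-invariant curve in $G(3,6)$ whose Pl\"ucker vector satisfies $|p|^2=\lambda^2N(t)$, where
\begin{equation}\label{N}
N(t)\triangleq\lambda\,(t^A+t^B)+\sum_{i,j=1}^3|Z_{ij}|^2\,\big(t^{A-a_i+b_j}+t^{B+a_i-b_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\det Z=\pm\lambda^{3/2}$ and $Z^{-1}=Z^T/\lambda$, so the cofactor of $Z_{ij}$ is $\pm\sqrt\lambda\,Z_{ij}$. Up to sign, the twenty maximal minors of \eqref{3by6} are therefore as follows. The two blocks give $\lambda^{3/2}z^A$ and $\lambda^{3/2}z^B$. Replacing the $i$-th left column by the $j$-th right column gives $\lambda Z_{ij}z^{A-a_i+b_j}$, and the three complementary columns give $\lambda Z_{ij}z^{B+a_i-b_j}$.
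\end{proof}

Thus \eqref{criterion} becomes a linear condition on the nine numbers $|Z_{ij}|^2$. In the second use, the whole curve is isotropic, and we can remove one dimension without changing the induced metric.

\begin{lemma}\label{section}
Let $W$ be a Hermitian space of dimension $2k+2$ with a compatible form, and let $v\in W$ be a real unit vector. Let $\Lambda\subset W$ be an isotropic $(k+1)$-plane with Pl\"ucker vector $P$.
\begin{enumerate}
\item[\rm(1)] The intersection $E=\Lambda\cap v^\perp$ is a $k$-plane. Its Pl\"ucker vector is the contraction $\iota_vP$ with $(v,\cdot)$, and
$$|\iota_vP|^2=\tfrac12|P|^2.$$
In particular, a holomorphic curve $\Lambda(z)$ of isotropic $(k+1)$-planes and the curve $\Lambda(z)\cap v^\perp$ in $G(k,v^\perp)\cong G(k,2k+1)$ have the same degree and the same induced metric.
\item[\rm(2)] Exactly two isotropic $(k+1)$-planes contain $E$. They are exchanged by the reflection in $v^\perp$.
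\end{enumerate}
\end{lemma}

\begin{proof}
(1) Isotropy says that $W=\Lambda\oplus\bar\Lambda$ is a Hermitian orthogonal sum. Since $v$ is real, $v=v_1+\bar v_1$ with $v_1\in\Lambda$ and $|v_1|^2=1/2$. Complete $e_0=\sqrt2\,v_1$ to an orthonormal basis $e_0,\ldots,e_k$ of $\Lambda$. Then $(e_i,v)=\delta_{i0}/\sqrt2$, whence
$$\iota_v(e_0\wedge\cdots\wedge e_k)=\tfrac1{\sqrt2}\,e_1\wedge\cdots\wedge e_k.$$

(2) The quotient of the bilinear orthogonal complement of $E$ by $E$ is a nondegenerate plane, so it has exactly two null lines. The reflection fixes $E$. It does not preserve $\Lambda$, because $\Lambda$ neither contains $v$ nor lies in $v^\perp$.
\end{proof}

\section{$G(3,6)$ and degree $10$}

In Lemma \ref{orthogonal}, take
\begin{equation}\label{weights}
\lambda=126,\qquad(a_1,a_2,a_3)=(6,0,2),\qquad(b_1,b_2,b_3)=(4,1,3).
\end{equation}
Then $A=B=8$, and
$$\big(|a_i-b_j|\big)=\begin{pmatrix}2&5&3\\4&1&3\\2&1&1\end{pmatrix}.$$
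The coefficient of $t^8$ in \eqref{N} is $2\lambda=252=\binom{10}5$. Hence $N(t)=t^3(1+t)^{10}$ if and only if
\begin{equation}\label{five}
\begin{gathered}
|Z_{12}|^2=1,\qquad|Z_{21}|^2=10,\qquad|Z_{13}|^2+|Z_{23}|^2=45,\\
|Z_{11}|^2+|Z_{31}|^2=120,\qquad|Z_{22}|^2+|Z_{32}|^2+|Z_{33}|^2=210.
\end{gathered}
\end{equation}

For $10\leq D\leq128$, choose $\theta\in[0,\pi/2]$ with $D=2+126\sin^2\theta$, and set
$$\rho\triangleq\sqrt{128}\cos\theta+\sqrt{-2}\,\sin\theta,\qquad
\tau\triangleq\sqrt{128}\sin\theta-\sqrt{-2}\,\cos\theta.$$
These numbers satisfy
\begin{equation}\label{rho}
\rho^2+\tau^2=126,\quad|\tau|^2=D,\quad|\rho|^2=130-D,\quad
\sqrt{126}\,\operatorname{Re}\rho=\sqrt{128(128-D)}.
\end{equation}
Put $s_1=\sqrt{10/D}$, $s_2=\sqrt{1/D}$ and $c_i=\sqrt{1-s_i^2}$, and define
\begin{equation}\label{ZD}
Z(D)\triangleq
\begin{pmatrix}1&0&0\\0&s_1&c_1\\0&-c_1&s_1\end{pmatrix}
\begin{pmatrix}\rho&\tau&0\\-\tau&\rho&0\\0&0&\sqrt{126}\end{pmatrix}
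\begin{pmatrix}1&0&0\\0&s_2&c_2\\0&c_2&-s_2\end{pmatrix}.
\end{equation}

\begin{theorem}\label{ten}
The function
$$h(D)\triangleq D^3-56D^2+1436D-2560-32\sqrt{5(D-1)(D-10)(128-D)}$$
has a zero $D_0\in(26,28)$. With the data \eqref{weights} and $Z=Z(D_0)$, the curve \eqref{3by6} is a constantly curved holomorphic $2$-sphere of degree $10$ in $G(3,6)$.
\end{theorem}

\begin{proof}
Since $453^2=205209$ and $490.5^2=240590.25$, we have
$$h(26)=32\big(453-\sqrt{204000}\big)>0,\qquad h(28)=32\big(490.5-\sqrt{243000}\big)<0.$$
This gives $D_0$.

The outer factors in \eqref{ZD} are real orthogonal. By \eqref{rho}, the matrix $Z=Z(D)$ therefore satisfies
\begin{equation}\label{frob}
ZZ^T=126\,I,\qquad\sum_{i,j}|Z_{ij}|^2=2\cdot130+126=386.
\end{equation}
Its first row is $(\rho,s_2\tau,c_2\tau)$, its first column is $(\rho,-s_1\tau,c_1\tau)^T$, and
$$Z_{23}=s_1c_2\,\rho-\sqrt{126}\,c_1s_2.$$
For every $D$ we obtain
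$$|Z_{12}|^2=1,\qquad|Z_{21}|^2=10,\qquad|Z_{11}|^2+|Z_{31}|^2=(130-D)+(D-10)=120.$$
Moreover, $|Z_{13}|^2=D-1$ and
$$D^2|Z_{23}|^2=10(D-1)(130-D)+126(D-10)-32\sqrt{5(D-1)(D-10)(128-D)}.$$
It follows that
$$|Z_{13}|^2+|Z_{23}|^2=45+h(D)/D^2,$$
so the first four equations of \eqref{five} hold at $D=D_0$. The fifth follows from \eqref{frob}, because $386-1-10-45-120=210$. Lemma \ref{orthogonal} now gives $|p|^2=126^2\,t^3(1+t)^{10}$, which is \eqref{criterion} with $d=10$.
\end{proof}

The same lemma supplies the degrees needed for the second conjecture of \cite{DHZ} in $G(3,6)$.

\begin{proposition}
Each of the degrees $1,\ldots,9$ is attained by a constantly curved holomorphic $2$-sphere in $G(3,6)$.
\end{proposition}

\begin{proof}
The degrees $1,\ldots,6$ occur in $G(2,5)\cong G(3,5)\subset G(3,6)$ by \cite[Section 4]{DHZ}, and $9$ is the critical degree. For the other two, take
\begin{align*}
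&\lambda=16,\quad a=(1,2,3),\quad b=(0,3,4),\quad
Z=\begin{pmatrix}\sqrt{12}&0&2\\ \sqrt3&2&-3\\1&-\sqrt{12}&-\sqrt3\end{pmatrix};\\
&\lambda=32,\quad a=(0,3,4),\quad b=(1,2,4),\quad
Z=\begin{pmatrix}\sqrt{24}&\sqrt7&-1\\0&2&\sqrt{28}\\-\sqrt8&\sqrt{21}&-\sqrt3\end{pmatrix}.
\end{align*}
In both cases $ZZ^T=\lambda I$, and \eqref{N} gives $t^3(1+t)^7$ and $t^3(1+t)^8$, respectively.
\end{proof}

\section{$G(3,7)$ and degree $14$}

Give $\mathbb C^8=\mathbb C^4\oplus\mathbb C^4$ the compatible form with matrix
$\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$.
For a skew-symmetric $4\times4$ matrix $S=(s_{ij})$, the row space of $(I\,|\,S)$ is an isotropic $4$-plane. The next identity is the metric form of triality.

\begin{lemma}\label{triality}
The Pl\"ucker vector $P$ of $(I\,|\,S)$ satisfies
$$|P|^2=\Big(1+\sum_{i<j}|s_{ij}|^2+|\Pf S|^2\Big)^2,\qquad
\Pf S=s_{12}s_{34}-s_{13}s_{24}+s_{14}s_{23}.$$
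\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $|P|^2=\det(I+SS^*)$. Both sides of the identity are thus invariant under $S\mapsto USU^T$ for $U\in U(4)$. By the normal form of a skew-symmetric matrix under unitary congruence \cite{Youla}, we may assume that $s_{12}$ and $s_{34}$ are the only nonzero entries above the diagonal. Both sides are then $(1+|s_{12}|^2)^2(1+|s_{34}|^2)^2$.
\end{proof}

We therefore look for a constantly curved sphere in a quadric of $\mathbb P^7$. Spheres in quadrics were studied in \cite{MNT,CXX21}. The one we need has degree $7$, the largest that $\mathbb P^7$ allows. Put $f_j\triangleq\binom7j^{1/2}z^j$ for $0\leq j\leq7$, and
$$\alpha\triangleq\sqrt{\tfrac6{13}},\qquad\beta\triangleq\sqrt{\tfrac7{13}},\qquad
\gamma\triangleq\sqrt{\tfrac{10}{91}},\qquad\delta\triangleq\sqrt{\tfrac{81}{91}}.$$
These constants satisfy
\begin{equation}\label{constants}
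\alpha^2+\beta^2=\gamma^2+\delta^2=1,\qquad\sqrt{35}\,\alpha=\sqrt{147}\,\gamma,\qquad36\beta=28\delta.
\end{equation}
Define
$$g_0\triangleq\alpha f_3+\beta f_7,\quad g_4\triangleq\beta f_3-\alpha f_7,\quad
g_2\triangleq-\gamma f_1-\delta f_5,\quad g_6\triangleq-\delta f_1+\gamma f_5.$$

\begin{theorem}\label{fourteen}
The row space of
\begin{equation}\label{3by7}
\begin{pmatrix}
1&0&0&\sqrt2f_2&f_2^2&f_2f_4+g_6&f_2f_6-g_4\\
0&1&0&\sqrt2f_4&f_2f_4-g_6&f_4^2&f_4f_6+g_2\\
0&0&1&\sqrt2f_6&f_2f_6+g_4&f_4f_6-g_2&f_6^2
\end{pmatrix}
\end{equation}
is a constantly curved holomorphic $2$-sphere of degree $14$ in $G(3,7)$.
\end{theorem}

\begin{proof}
By \eqref{constants},
$$f_0g_0+f_2g_2+f_4g_4+f_6g_6=(\sqrt{35}\,\alpha-\sqrt{147}\,\gamma)(z^3-z^{11})+(36\beta-28\delta)z^7=0.$$
As $f_0=1$, the matrix
$$S\triangleq\begin{pmatrix}0&f_2&f_4&f_6\\-f_2&0&g_6&-g_4\\-f_4&-g_6&0&g_2\\-f_6&g_4&-g_2&0\end{pmatrix}$$
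has $\Pf S=-g_0$. The pairs $(g_0,g_4)$ and $(g_2,g_6)$ are real orthogonal transforms of $(f_3,f_7)$ and $(f_1,f_5)$. Consequently,
$$1+\sum_{i<j}|s_{ij}|^2+|\Pf S|^2=\sum_{j=0}^7|f_j|^2=(1+t)^7.$$
By Lemma \ref{triality}, the row space $\Lambda(z)$ of $(I\,|\,S)$ satisfies \eqref{criterion} with $d=14$.

Let $e_1,\ldots,e_8$ be the standard basis of $\mathbb C^8$. The unit vector $v=(e_1+e_5)/\sqrt2$ is real. By Lemma \ref{section}, the curve $\Lambda(z)\cap v^\perp$ in $G(3,7)$ also satisfies \eqref{criterion} with $d=14$. If $r_1,\ldots,r_4$ are the rows of $(I\,|\,S)$, this intersection is spanned by $r_i+s_{1i}r_1$ for $i=2,3,4$. In the orthonormal basis $e_2,e_3,e_4,(e_1-e_5)/\sqrt2,e_6,e_7,e_8$ of $v^\perp$, these three vectors are the rows of \eqref{3by7}.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\section{$G(k,2k+1)$ and degree $k(k+1)$}

Let $k\geq2$, and let $W\triangleq V_{2k}\oplus\mathbb C$. We use the forms \eqref{apolar} on the first summand and the standard ones on the second, on which $SU(2)$ acts trivially. The real unit vectors of $W$ form a sphere $S^{2k+1}$ containing $v_0\triangleq(0,1)$. A property holds for \emph{generic} $v$ if it holds outside a proper real algebraic subset of this sphere.

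Choose $\epsilon\in\mathbb C$ with $\epsilon^2=(-1)^{k+1}\binom{2k}k^{-1}$, and define
\begin{equation}\label{Lambda}
\Lambda(z)\triangleq\big\{\big((x-z)^kq(x),\ \epsilon\,q(z)\big)\ \big|\ \deg q\leq k\big\},\qquad
E_v(z)\triangleq\Lambda(z)\cap v^\perp.
\end{equation}

\begin{lemma}\label{lift}
The curve $\Lambda$ is an $SU(2)$-equivariant holomorphic curve of isotropic $(k+1)$-planes, and
$$E_{v_0}=O_k,\qquad\ker\Lambda'(z)=O_{k-1}(z)\oplus0.$$
\end{lemma}

\begin{proof}
By \eqref{apolar} and invariance under translation of $x$,
$$\big((x-z)^kq_1,\ (x-z)^kq_2\big)=(-1)^k\binom{2k}k^{-1}q_1(z)q_2(z).$$
Hence $\Lambda(z)$ is isotropic. Its intersection with $v_0^\perp$ is given by $q(z)=0$, and so equals $O_k(z)$. For $u\in SU(2)$, the plane $u\Lambda(z)$ contains $O_k(uz)$. By Lemma \ref{section}(2) and the connectedness of $SU(2)$, it equals $\Lambda(uz)$.

For fixed $q$, the $z$-derivative of the vector in \eqref{Lambda} is $\big(-k(x-z)^{k-1}q,\ \epsilon q'(z)\big)$. It lies in $\Lambda(z)$ if and only if $q(z)=0$ and $q'(z)=-kq'(z)$. This says that $(x-z)^2$ divides $q$, which gives the kernel.
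\end{proof}

\begin{theorem}\label{family}
For every $v\in S^{2k+1}$, the curve $E_v$ is a constantly curved holomorphic $2$-sphere of degree $k(k+1)$ in $G(k,v^\perp)\cong G(k,2k+1)$. Vectors in the same $SU(2)$-orbit give congruent curves. Conversely, if $v=(f,c)$ is generic and $E_{\tilde v}$ is congruent to $E_v$, then $\tilde v$ lies in the $SU(2)$-orbit of one of the four vectors $(\pm f,\pm c)$. The congruence classes of these curves thus depend on $2k-2$ real parameters.
\end{theorem}

\begin{proof}
By Lemma \ref{section}, the curves $O_k=E_{v_0}$, $\Lambda$ and $E_v$ have the same degree and induced metric. This proves the first assertion, and the second follows from equivariance. We prove the converse in two steps.

\textbf{Step (1)}: For generic $v$, every symmetric bilinear form on $v^\perp$ that vanishes on all the planes $E_v(z)$ is a multiple of $(\cdot,\cdot)$.

The plane $E_v(z)$ is spanned by the vectors $(y_1,v)y_2-(y_2,v)y_1$ with $y_1,y_2\in\Lambda(z)$. The symmetric forms on $W$ vanishing on all $E_v(z)$ are therefore the solutions of a linear system whose coefficients are polynomial in $v$. Among the solutions are $(\cdot,\cdot)$ and the forms vanishing on $v^\perp$, which together span a space of dimension $2k+3$. The claim is that there are no others. This is a maximal rank condition, so it is enough to verify it at $v_0$.

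Let $b\neq0$ be a symmetric form on $V_{2k}$ that vanishes on all $O_k(z)$. The polynomial $H(z,w)=b(\nu(z),\nu(w))$ is symmetric, has degree at most $2k$ in each variable, and determines $b$. Its order of vanishing along $z=w$ is even, say $2r$, and then $\partial_z^r\partial_w^rH$ does not vanish identically on $z=w$. By hypothesis $r\geq k$. Hence $H$ is a constant multiple of $(z-w)^{2k}$, which proves the claim.

\textbf{Step (2)}: Let $v$ be as in Step (1), and suppose that $E_{\tilde v}$ is congruent to $E_v$. The reparametrization is an isometry of the round metric, so it comes from $SU(2)$. After moving $\tilde v$ in its orbit, we have a unitary map $u:v^\perp\to\tilde v^\perp$ with $uE_v(z)=E_{\tilde v}(z)$ for all $z$.

By Step (1), $u$ pulls the bilinear form back to a multiple of itself, and compatibility forces the factor to have modulus $1$. Multiplying $u$ by a phase, we may assume that it preserves the form. Extend $u$ to $W$ by $uv=\pm\tilde v$. By Lemma \ref{section}(2) and the connectedness of $\mathbb P^1$, one choice of sign gives $u\Lambda(z)=\Lambda(z)$ for all $z$.

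Lemma \ref{lift} now shows that $u$ preserves every $O_{k-1}(z)$. Since $k\geq2$, it preserves every line $O_1(z)=\mathbb C\nu(z)$ by \eqref{osc}. Thus $u$ acts on $V_{2k}$ as a scalar. Because $u$ preserves the bilinear form, this scalar is $\pm1$ and $uv_0=\pm v_0$. Therefore $\tilde v=(\pm f,\pm c)$.

Finally, a generic binary form of degree $2k\geq4$ has finite stabilizer, so the number of parameters is $(2k+1)-3$.
\end{proof}

\section{$G(2,5)$ and the exceptional transversal family}

We now take $k=2$, so that $v=(f,c)$ with $f$ a binary quartic. By \eqref{Lambda}, the vector
$$\xi(z,w)\triangleq\big((x-z)^2(x-w)^2,\ \epsilon\,(z-w)^2\big)$$
lies in both $\Lambda(z)$ and $\Lambda(w)$. After homogenization it vanishes nowhere on $\mathbb P^1\times\mathbb P^1$. Put
$$\Phi_v(z,w)\triangleq(\xi(z,w),v).$$
This is a symmetric form of bidegree $(2,2)$, and $\Phi_v(z,z)=f(z)$ by \eqref{evaluation}.

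\begin{lemma}\label{chords}
The sextic $E_v$ is ramified exactly at the zeros of $f$. If $\Phi_v(z,w)=0$ and $z\neq w$, then the chord of $\mathbb P^9$ joining $E_v(z)$ and $E_v(w)$ lies in $G(2,5)$.
\end{lemma}

\begin{proof}
The derivative of a section of $E_v$ lies in $v^\perp$, so it belongs to $E_v$ if and only if it belongs to $\Lambda$. By Lemma \ref{lift},
$$\ker E_v'(z)=\ker\Lambda'(z)\cap v^\perp=\mathbb C\,(\nu(z),0)\cap v^\perp,$$
which is nonzero exactly when $f(z)=0$. If $\Phi_v(z,w)=0$, then the $2$-planes $E_v(z)$ and $E_v(w)$ share the vector $\xi(z,w)$. Every linear combination of their Pl\"ucker vectors is then decomposable.
\end{proof}

\begin{theorem}\label{exceptional}
For generic $v\in S^5$, the constantly curved sextic $E_v$ is $GL_5$-equivalent to a sextic $F$ in $\mathcal V_5$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $F$ belongs to the exceptional transversal family.
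\item[\rm(2)] The Galois cover of $F$ has positive genus.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P=\sum_{j=0}^6P_jz^j$ be the Pl\"ucker vector of $\Lambda$. The curve $E_v$ spans the $\mathbb P^6$ with basis $\iota_vP_0,\ldots,\iota_vP_6$. That this $\mathbb P^6$ meets $G(2,v^\perp)$ transversally is a Zariski open condition on $v$, and it holds at $v_0$. By Section \ref{fano}, for generic $v$ a linear isomorphism carries the intersection to $\mathcal V_5$, and $E_v$ to a sextic $F\subset\mathcal V_5$. Tangent lines and chords of $E_v$ that lie in $G(2,5)$ become lines of $\mathcal V_5$.

(1) The real vectors are Zariski dense in $W$, so we may assume that $f$ has four simple zeros. Let $F$ be ramified at $z_0$; after a rotation, $z_0\neq\infty$. By Lemma \ref{chords}, $\Phi_v(z_0,z_0)=f(z_0)=0$, while the symmetry of $\Phi_v$ gives
$$\partial_w\Phi_v(z_0,z_0)=\tfrac12f'(z_0)\neq0.$$
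The binary quadratic $\Phi_v(z_0,\cdot)$ therefore has a second zero $w_0\neq z_0$ in $\mathbb P^1$. Both the tangent line at $F(z_0)$ and the chord from $F(z_0)$ to $F(w_0)$ lie in $\mathcal V_5$. They are distinct, since a tangent line of a rational normal sextic does not meet the curve again. Thus two lines of $\mathcal V_5$ pass through $F(z_0)$, and this point is not in the $1$-dimensional orbit.

(2) The linear map $v\mapsto\Phi_v$ is injective on $W$: if $\Phi_v=0$, then $f=0$, and then $\epsilon c(z-w)^2=0$. Hence it is an isomorphism onto the $6$-dimensional space of symmetric forms of bidegree $(2,2)$. This linear system has no base points. For generic $v$, the curve $\Gamma=\{\Phi_v=0\}$ is therefore smooth, connected, and of genus $1$.

Let $\mathcal I$ be the curve of pairs $(z,\ell)$, where $F(z)$ lies in the open orbit and $\ell$ is a line of $\mathcal V_5$ through $F(z)$. Sending $(z,w)$ to $z$ and the chord through $F(z)$ and $F(w)$ defines a rational map $\Gamma\dashrightarrow\mathcal I$. A chord meets $F$ in only two points, so this map is birational onto a component of $\mathcal I$.

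Let $\ell_1,\ell_2,\ell_3$ be the lines through $o$. By \eqref{galois}, the images of the three maps $m\mapsto(\varphi(m),g(m)\cdot\ell_i)$ cover all but finitely many points of $\mathcal I$. One of them thus induces a nonconstant map $M\to\Gamma$, and $M$ has positive genus.
\end{proof}

Theorems \ref{family} and \ref{exceptional} together prove Theorem \ref{main2}.

\begin{remark}
By {\rm(2)}, the generic $E_v$ is not among the curves classified in {\rm\cite{CXX25}}. It is not circle-invariant about any axis, because its symmetries must permute its four ramified points.
\end{remark}

\section{An upper bound for circle-invariant spheres}

Theorem \ref{ten} shows that $k(n-k)$ is not an upper bound even in the class of curves considered in \cite{DHZ}. Its square is one.

\begin{theorem}
A circle-invariant holomorphic $2$-sphere of constant curvature in $G(k,n)$ has degree $d\leq k^2(n-k)^2$.
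\end{theorem}

\begin{proof}
Write the curve as in \eqref{circle} with $w_1\leq\cdots\leq w_n$, and put $T=\Diag(w_1,\ldots,w_n)$. The induced round metric is invariant under rotations of $z$, so \eqref{criterion} holds after rescaling $z$. Let $\Pi=\Pi(s)$ be the orthogonal projection onto $E(e^{s/2})$, for $s\in\mathbb R$. Then
$$\frac{d\Pi}{ds}=\tfrac12\big((I-\Pi)T\Pi+\Pi T(I-\Pi)\big).$$
For the Pl\"ucker vector $p$ given by \eqref{circle}, we have $\frac d{ds}\log|p(e^{s/2})|^2=\TR(\Pi T)$. Differentiating once more and using \eqref{criterion}, we obtain
\begin{equation}\label{variance}
\frac d{ds}\TR(\Pi T)=\sum_{i<j}|\Pi_{ij}|^2(w_i-w_j)^2=\frac{d\,e^s}{(1+e^s)^2}\leq\frac d4.
\end{equation}

For $1\leq r<n$, put $\Delta_r=w_{r+1}-w_r$ and $\mu_r(s)=\sum_{j>r}\Pi_{jj}(s)$. Integrating \eqref{variance} over $\mathbb R$ gives
\begin{equation}\label{sum}
d=\sum_{r=1}^{n-1}\Delta_r\big(\mu_r(+\infty)-\mu_r(-\infty)\big).
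\end{equation}
Suppose that the $r$-th summand is positive. The planes $E(0)$ and $E(\infty)$ are $T$-invariant and $\Delta_r>0$, so $\mu_r(\pm\infty)$ are integers. They are distinct, and hence $\mu_r(s)\in\mathbb Z+\frac12$ for some $s$. At this $s$, let $\kappa_l\in[0,1]$ be the eigenvalues of the block $(\Pi_{ij})_{i,j>r}$; their sum is $\mu_r(s)$. From $\Pi^2=\Pi$ we get
$$\sum_{i\leq r<j}|\Pi_{ij}|^2=\sum_l\kappa_l(1-\kappa_l)\geq\frac12\sum_l\operatorname{dist}(\kappa_l,\mathbb Z)\geq\frac14.$$
Comparison with \eqref{variance} shows that $\Delta_r\leq\sqrt d$.

Finally, $\mu_r$ takes its values between $\max(0,k-r)$ and $\min(k,n-r)$, an interval of length $\min(r,n-r,k,n-k)$. These lengths add up to $k(n-k)$ as $r$ runs from $1$ to $n-1$. Thus \eqref{sum} gives $d\leq\sqrt d\;k(n-k)$.
\end{proof}

\end{document}
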